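\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\Wr}{\mathrm{Wr}}

\title{Nearly tight sample bounds for\\ population recovery from the deletion channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Population recovery from the deletion channel asks for an unknown distribution on at most $\ell$ strings in $\zo^n$, given samples whose bits have been deleted independently with probability $\delta$. For constant $\delta$ and constant accuracy, Ban, Chen, Freilich, Servedio and Sinha showed that $\exp(\sqrt n(\log n)^{O(\ell)})$ samples suffice, and Narayanan lowered this to $\exp(\tilde O(n^{1/3})\,\ell^2)$.

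We prove that $\eps^{-2}\exp(\ell\,(\log n)^{O(1)}/(1-\delta))$ samples suffice to reach total variation distance $\eps$. For constant $\delta$ and $2\le \ell\le n$, we also prove that $\Omega(\eps^{-2})\exp(\Omega(\ell\log(2n/\ell)))$ samples are needed. At every constant deletion rate and for every population size, this determines the exponent of the sample complexity up to a polylogarithmic factor.

The upper bound combines the induction on scales from recent work on quasipolynomial trace reconstruction with a rank argument. The rank is controlled by an inequality for Wronskians, which we derive from a theorem of Karp and Purbhoo in Schubert calculus.
\end{abstract}

\section{Introduction}

In population recovery \cite{DRWY12,WY16}, a learner sees noisy copies of strings drawn from an unknown distribution $\bX$ on $\zo^n$ and must estimate $\bX$. Ban, Chen, Freilich, Servedio and Sinha \cite{BCFSS19} posed the version in which the noise is the deletion channel. The support of $\bX$ has size at most $\ell$. Each bit of a drawn string is deleted independently with a known probability $\delta$, and the learner sees only the remaining subsequence, called a \emph{trace}. The goal is a distribution within total variation distance $\eps$ of $\bX$. We write $p=1-\delta$ throughout.

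\medskip\noindent{\bf Known bounds for one string.}
The case $\ell=1$ is worst-case trace reconstruction. For constant $\delta$, the bound $\exp(O(n^{1/3}))$ of \cite{DOS17,NP17} was improved to $\exp(\tilde O(n^{1/5}))$ by Chase \cite{Cha21}. In 2026, Burudgunte, Valiant and Wang \cite{BVW26} obtained $\exp(p^{-7/3}(\log n)^{O(1)})$. Preprints of OpenAI then gave the upper bound $\exp(O(p^{-1}(\log n)^3(\log\log n)^6))$ \cite{OAI26a} and, for constant $\delta$, the lower bound $n^{\Omega(\log\log n)}$ \cite{OAI26b}.

\medskip\noindent{\bf Known bounds for populations.}
The main theorem of \cite{BCFSS19} is that $\eps^{-2}(2/p)^{\sqrt n(\log n)^{O(\ell)}}$ traces suffice. The same paper shows that $n^{\Omega(\ell)}$ traces are needed when $\delta$ is constant and $\ell\le n^{0.499}$. The best published upper bounds that we know of are due to Narayanan \cite{Nar21}. They include
\[
\eps^{-2}\exp\big(O(n^{1/3}(\log n)^{2/3}\ell^2p^{-2/3})\big)
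\]
and, for $p\le \frac12n^{-1/2}$, the bound $\eps^{-O(\log(1/p))}\exp(O(\sqrt n\,\ell^3\log n\log(1/p)))$. Using \cite{OAI26a} as a black box, one can obtain the exponent $\ell^2(\log n)^{O(1)}/p$; see Section~\ref{sec:warm}. This still leaves a quadratic gap in the exponent, and for $\ell\ge\sqrt n$ it is no better than waiting for traces with no deletions.

\subsection{Our results}

\noindent{\bf Positive result.} We show that the exponent is linear in $\ell$, up to logarithmic factors.

\begin{theorem}[Learning a mixture of $\ell$ strings]\label{thm:upper}
There are an absolute constant $C$ and an algorithm with the following guarantee. Let $n\ge2$, let $\delta,\eps\in(0,1)$, and let $\bX$ be any distribution on at most $\ell$ strings in $\zo^n$. From
\[
\frac1{\eps^2}\cdot\min\left\{\exp\left(\frac{C\,\ell\,(\log n)^C}{1-\delta}\right),\ \left(\frac2{1-\delta}\right)^{C\sqrt{n\ell}\,(\log n)^C}\right\}
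\]
traces, the algorithm outputs a distribution on at most $\ell$ strings that, with probability at least $0.99$, is within total variation distance $\eps$ of $\bX$.
\end{theorem}

For constant $\delta$ and $\eps$, the first bound is quasipolynomial for populations of polylogarithmic size, and it is $2^{o(n)}$ for $\ell$ up to $n/(\log n)^{C+1}$. The second bound is meant for deletion rates very close to $1$. It replaces the factor $(\log n)^{O(\ell)}$ of \cite{BCFSS19} by $\sqrt\ell\,(\log n)^{O(1)}$.

\medskip\noindent{\bf Negative result.} We extend the lower bound of \cite{BCFSS19} to all population sizes and include the dependence on $\eps$.

\begin{theorem}[Sample complexity lower bound]\label{thm:lower}
For every $\delta\in(0,1)$ there is $c>0$ such that the following holds. Let $n,\ell\ge2$, $m=\min(\ell,n)$ and $0<\eps\le1/4$. An algorithm that learns every distribution on at most $\ell$ strings to accuracy $\eps$, with probability at least $2/3$, needs at least $c\,\eps^{-2}(2n/m)^{cm}$ traces.
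\end{theorem}

For constant $\delta$, the bound $\eps^{-2}2^{O(n)}$ holds trivially for all $\ell$. The sample complexity is therefore $\eps^{-2}\exp(\min(\ell,n))$, up to a polylogarithmic factor in the exponent. We have not optimized $C$, and for $\ell=1$ the bound of \cite{OAI26a} has a much smaller power of $\log n$. Like the main theorem of \cite{BCFSS19}, Theorem~\ref{thm:upper} concerns samples only: the algorithm is an exhaustive search.

\section{Our techniques}

Both theorems come down to one question. If $\mu$ is a signed measure on $k$ strings, how small can its image under the deletion channel be?

\subsection{Warm-up: rank in place of degree}\label{sec:warm}

One trace can be split into $k$ independent traces of the same string, each with retention probability $p/k$; this device appears in \cite{BVW26}. So one can multiply $k-1$ pairwise tests to isolate a string, in the spirit of the Vandermonde argument of \cite{Nar21}. This pays for $k$ twice. There are $k-1$ factors, and by \cite{OAI26a} each costs $\exp(k(\log n)^{O(1)}/p)$.

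We multiply only a bounded number of statistics. Suppose that statistics $a_1,a_2,\dots$ robustly span a space of dimension $0.8k$ on the support of $\mu$. Then $\mu$ cannot be nearly orthogonal to all the products $a_i\overline{a_j}$ unless half of its coefficients are tiny (Lemma~\ref{lem:rank}). We discard that half and repeat, and the exponents form a geometric series. The gain is that robust rank is cheap. A $k\times k$ determinant of size $e^{-k^2B}$, with entries at most $e^{kB}$, may have a singular value as small as $e^{-k^2B}$. However, $99\%$ of its singular values are at least $e^{-O(kB)}$.

\subsection{Ingredients in the proof of Theorem~\ref{thm:upper}}

A trace reveals positions only up to some blur. Following \cite{BVW26}, we construct statistics that tolerate more and more blur, in $O(\log\log n)$ rounds. Each round may lose only a constant factor in the exponent. A round has three parts.

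\begin{enumerate}
\item[(A)] The statistics of the previous round give a triangular system indexed by the nodes of the trie of the strings. We isolate strings along light edges, much as in the partial identification method of \cite{WY16}.
\item[(B)] We slide these statistics along the string and take Fourier transforms. Lemma~\ref{lem:freq} finds a \emph{single} frequency at which the transforms and their derivatives have nearly full rank. The three-circles theorem would lose a logarithmic factor here in each round. The Wronskian inequality (Lemma~\ref{lem:wr}) loses only a constant.
\item[(C)] A transform times the conjugate of another at the same frequency has frequency zero, so it tolerates more blur. The rank argument above applies to these products.
\end{enumerate}

Several ideas come from the single-string papers. The use of Jensen's inequality at the first disagreement, and of products of Fourier coefficients, is from \cite{BVW26}. For families of bounded size we use a four-factor phase argument like that of \cite{OAI26a}. As in that paper, we run the induction on gap-weighted subsequence counts of the source string, and we start it from non-periodic patterns \cite{Rob89,Cha21}. The parameter $p$ enters only at the end, by an analytic continuation in the style of \cite{MS13}.

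\subsection{Our lower bound}

We use strings of Hamming weight one, as \cite{BCFSS19} does. We replace its moment-matching argument by an explicit finite difference, whose generating function factors.

\section{Preliminaries}

\noindent{\bf Notation.}
Intervals of positions are intervals of integers, and $\log$ is to base $2$. For a real signed measure $\mu$ of finite support, $\mu(F)=\sum_x\mu(x)F(x)$, and $\Del_\delta(\mu)$ is its image under the channel. For finitely supported $W$ on $\Z^d$ we put $\widehat W(\omega)=\sum_{\bt}W(\bt)e^{-i\omega\cdot\bt}$, and $\Sigma\omega$ is the sum of the coordinates of $\omega$. We set
\[
N=n^5,\qquad \Lambda=\lceil\log N\rceil .
\]
In the upper bound, all implied constants are absolute. Except where we say otherwise, $n$ exceeds a large absolute constant.

\medskip\noindent{\bf Tries.}
We pad strings with zeros and work in $\zo^\Z$, with the shift $(\sS^tx)_i=x_{i+t}$. A \emph{family} is a finite set of strings that agree at all sufficiently negative positions. The \emph{split time} of two strings is the first position at which they differ. The trie of a family of $k$ strings has $k-1$ branching nodes, each with a split time. At each node we call a child with the most leaves \emph{heavy} and the other child \emph{light}. A path from the root has at most $\log k$ light edges. We write $y\prec x$ if $x$ takes the light edge at the node where $x$ and $y$ split. This is a total order.

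\medskip\noindent{\bf Robust rank.}
Let $\rk_\tau X$ be the number of singular values of $X$ that are at least $\tau$. A perturbation moves each singular value by at most its operator norm. Multiplying by a matrix $Y$ increases each by a factor of at most $\|Y\|$. For a signed measure $\nu$ on a set of size $k$, let $\med(\nu)$ be the $(\lfloor k/2\rfloor+1)$-th largest of the $k$ numbers $|\nu(x)|$.

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] Let $0<\tau\le1\le Z$. If $\|X\|\le Z$ and some $m\times m$ minor of $X$ has modulus at least $\tau^m$, then $\rk_{(\tau/Z)^{100}}X\ge0.99m$.
\item[(b)] If $X$ is $a\times b$ and $\rk_\tau X\ge m$, then some $m\times m$ minor has modulus at least $(\tau/(ab))^m$.
\item[(c)] Let $a_1,\dots,a_R$ be functions on a set of size $k$ whose matrix of values has $\rk_\tau\ge0.8k$. Then every signed measure $\nu$ on this set has $\med(\nu)\le R\tau^{-2}\max_{i,j}|\nu(a_i\overline{a_j})|$.
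\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because the $m$ largest singular values have product at least $\tau^m$. Part (b) follows from the Cauchy--Binet formula.

For (c), let $\eta$ be the claimed bound. There is a subspace $V\subseteq\C^k$ of dimension at least $0.8k$ in which every $f$ equals $\sum c_ia_i$ with $\|c\|_2\le\|f\|_2/\tau$. Hence $|\nu(f\overline{f'})|\le\eta\|f\|_2\|f'\|_2$ for $f,f'\in V$. Now require that $f\in V$, that $\nu f\in V$, and that $f$ vanish off the $\lfloor k/2\rfloor+1$ points where $|\nu|$ is largest. These are fewer than $k$ linear conditions, so some $f\ne0$ satisfies them. Taking $f'=\nu f$ gives $\med(\nu)\|f\|_2\le\|\nu f\|_2\le\eta\|f\|_2$.
\end{proof}

\noindent{\bf Counts.}
For $0<\theta\le1$ let $\D_\theta=\{z:|z-(1-\theta)|\le\theta\}$. For $y\in\zo^d$ and \emph{gap weights} $z=(z_0,\dots,z_d)\in\D_1^{d+1}$, define the \emph{count}
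\[
E_{y,z}(x;a,b)=N^{-2d}\sum_{a<t_1<\dots<t_d\le b}\one[x_{t_1}\cdots x_{t_d}=y]\prod_{j=0}^dz_j^{\,t_{j+1}-t_j-1},
\]
where $t_0=a$, $t_{d+1}=b+1$ and $0^0=1$. It has \emph{degree} $d$, and it has \emph{type} $\theta$ if every $z_j$ lies in $\D_\theta$. Our windows $(a,b]$ always have length at most $N$, so $|E_{y,z}|\le N^{-d}$. Parts (a) and (c) of the next lemma are essentially in \cite{Nar21}.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(a)] $\D_\theta\cdot\D_{\theta'}\subseteq\D_{\theta+\theta'}$ when $\theta+\theta'\le1$.
\item[(b)] If $0<\gamma\le1$ and $\gamma^2+\alpha^2\le\theta\gamma$, then $e^{-\gamma+i\alpha}\in\D_\theta$.
\item[(c)] If $p\ge1/N$, every count of type $p$ is the expectation of a function of the trace of $x_{(a,b]}$ that is bounded by $1$.
\item[(d)] If a polynomial $G$ is bounded by $M$ on $\D_1^{d+1}$ and by $Me^{-D}$ on $\D_\theta^{d+1}$, where $D\ge0$, then it is bounded by $Me^{-D\theta/3}$ on $\D_{3/4}^{d+1}$.
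\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expand $(1-\theta+\theta u)(1-\theta'+\theta'u')$ with $|u|,|u'|\le1$ and use the triangle inequality.

(b) We have $z\in\D_\theta$ if and only if $|1-z|^2\le2\theta\,\mathrm{Re}(1-z)$. For $z=e^{-\gamma+i\alpha}$, the left side is at most $\gamma^2+\alpha^2$ and the right side is at least $\theta\gamma$.

(c) Write $z_j=\delta+pu_j$ with $|u_j|\le1$, and evaluate $p^{-d}E_{y,u}$ on the whole trace. A selected position survives with probability $p$, and a skipped position in gap $j$ contributes $\delta+pu_j$ on average. So the expectation is $E_{y,z}$, and the value is at most $(pN)^{-d}$ in modulus.

(d) A point $z\ne1$ lies in $\D_\theta$ if and only if $\mathrm{Re}\frac1{1-z}\ge\frac1{2\theta}$. Given $z\in\D_{3/4}^{d+1}$, define $z_j(s)$ by $\frac1{1-z_j(s)}=\frac1{1-z_j}+s$, leaving $z_j=1$ fixed. Then $z_j(s)\in\D_1$ for $\mathrm{Re}\,s\ge-\frac16$, and $z_j(s)\in\D_\theta$ for $\mathrm{Re}\,s=\frac1{2\theta}-\frac16$. Apply the three-lines theorem to $G(z(s))$ at $s=0$.
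\end{proof}

\noindent{\bf Two analytic tools.} Both are proved in the appendix.

\begin{lemma}\label{lem:ker}
For real $r\ge2$ and an integer $w$ with $10r\le w\le N$, there is an even function $\lambda_{r,w}:\Z\to[-1,1]$, supported on $[-w,w]$, with $\lambda_{r,w}(0)\ge1/w$ and the following properties.
\begin{enumerate}
\item[(a)] If $|\mathrm{Im}\,\omega|\le r/w$ and $|\mathrm{Re}\,\omega|\le r/w$, then $|\widehat\lambda_{r,w}(\omega)-1|\le e^{-r}$.
\item[(b)] If $|\mathrm{Im}\,\omega|\le r/w$ and $11r/w\le|\mathrm{Re}\,\omega|\le\pi$, then $|\widehat\lambda_{r,w}(\omega)|\le e^{-r}$.
\item[(c)] If $f$ is supported on $[-N,N]$ and $j\le N$, then the transform of $t^j(f*\lambda_{r,w})(t)$ has modulus at most $N^{2j+1}\|f\|_1e^{-r}$ for real $\omega$ with $12r/w\le|\omega|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Wronskian inequality]\label{lem:wr}
Let $f_1,\dots,f_m$ be linearly independent polynomials with Wronskian $\det(f_j^{(i-1)}(z))=c\prod_a(z-\zeta_a)$. For all $y_1,\dots,y_m\in\C$,
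\[
\big|\det(f_j(y_i))\big|\le|c|\prod_{i<i'}|y_i-y_{i'}|\,\prod_a\max_i|y_i-\zeta_a| .
\]
\end{lemma}

\section{Upper bounds for populations of size at most $\ell$}

\subsection{Main algorithm}

Theorem~\ref{thm:upper} follows from one inequality, which holds for all $n\ge2$.

\begin{lemma}[Main technical lemma]\label{lem:main}
There is an absolute constant $C_0$ such that, for every $\delta\in(0,1)$, every signed measure $\mu$ on $k\le2n$ strings in $\zo^n$ satisfies
\[
\|\Del_\delta(\mu)\|_1\ge\exp\big(-C_0k(\log n)^{C_0}/p\big)\,\|\mu\|_1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $\ell>n$, take $O(\eps^{-2}(2/p)^n)$ traces and output the empirical distribution of those of length $n$. So assume $\ell\le n$, and put $A=2C_0\ell(\log n)^{C_0}$.

Let $Z\ge1$ be such that $\|\Del_\delta(\mu)\|_1\ge\|\mu\|_1/Z$ for all $\mu$ on at most $2\ell$ strings. By duality, for every set $\cG$ of at most $2\ell$ strings and every $x\in\cG$, there is a function $\phi_{\cG,x}$ of a trace, bounded by $Z$, whose expectation on traces of $y\in\cG$ is $\one[y=x]$. There are $2^{O(n\ell)}$ such functions. By Hoeffding's inequality, $O(n\ell^3Z^2/\eps^2)$ traces estimate all their expectations to within $\eps/(4\ell)$ with probability $0.99$. The algorithm outputs any distribution $\bY$ on at most $\ell$ strings that matches all the estimates to this accuracy; $\bX$ itself is one. Taking $\cG$ to be the union of the two supports gives $|\bX(x)-\bY(x)|\le\eps/(2\ell)$ for all $x$, as required.

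Lemma~\ref{lem:main} allows $Z=e^{A/p}$, which gives the first bound. For the second it suffices to show that $Z=(n/p)^{O(m)}$ is allowed, where $m=\sqrt{An}$. If $m\ge n$, use $Z=p^{-n}$. Otherwise apply the lemma with retention probability $m/n$. The image of $\mu$ then has norm at least $e^{-m}\|\mu\|_1$, and a trace is longer than $6m$ with probability at most $2^{-6m}$. Let $\#(y,x)$ be the number of occurrences of $y$ as a subsequence of $x$. The probability of the trace $y$ is $\#(y,x)$ times a factor that is at most $1$ and does not depend on $x$. So some $y$ with $|y|\le6m$ has $|\mu(\#(y,\cdot))|\ge e^{-O(m)}\|\mu\|_1$. At retention probability $p$, the number of occurrences of $y$ in a trace of $x$ is at most $n^{|y|}$ and has mean $p^{|y|}\#(y,x)$. This gives the required $Z$.
\end{proof}

\subsection{The induction on scales}

A \emph{setting} is a tuple $(A,T,L,w,\lambda)$, where $1\le A\le n^2$ is real, $T$ is an integer, and $1\le w\le L\le n^4$ are integers. The kernel $\lambda$ is real, is supported on $[-w,w]$, has $\|\lambda\|_1\le N^2$, and satisfies
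\[
|\widehat\lambda(\omega)-1|\le e^{-A}\quad\text{for real }|\omega|\le A/w .
\]
A \emph{probe} of type $\theta$ in this setting is a count whose two endpoints have been blurred:
\[
F(x)=\sum_{u,u'}\lambda(u)\lambda(u')\,e^{\gamma(u'-u-2w)}\,E(x;\,T-4L+u,\ T+3w+u'),
\]
where $E$ has type $\theta$ and $0\le\gamma\le A/w$. A probe is bounded by $N^4$, and it depends only on the positions in its \emph{range} $(T-5L,T+4w]$. The conjugate of a probe is a probe.

Let $\cH(K,B,\theta)$ be the following statement.
\begin{quote}
Take any setting with $AK^{0.9}\le w\le L\le AK$, and any family of at most $A/B$ strings whose split times all lie in $(T-L,T]$. For every signed measure $\mu$ on the family, some probe $F$ of type $\theta$ has $|\mu(F)|\ge e^{-A}\|\mu\|_1$.
\end{quote}
Apply the separation theorem to the real parts of unimodular multiples of probes. It shows that $\cH$ implies \emph{interpolation}: every function from the family to $[-1,1]$ is the restriction of a real-valued function $\sum_ic_iF_i$, where the $F_i$ are probes and $\sum_i|c_i|\le e^A$.

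\begin{lemma}[Base case]\label{lem:base}
$\cH(\Lambda^{100},\Lambda^{140},\theta)$ holds whenever $\Lambda^{-25}\le\theta\le3/4$.
\end{lemma}

\begin{lemma}[Induction step]\label{lem:step}
There is an absolute constant $C_*$ with the following property. If $\Lambda^{100}\le K\le n$, $B\ge\Lambda^{140}$ and $\Lambda^{-25}\le\theta\le1/12000$, then $\cH(K,B,\theta)$ implies $\cH(K^{3/2},C_*B,9000\theta)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
If $n$ is bounded or $p<1/n$, the trivial bound $\|\Del_\delta(\mu)\|_1\ge p^n\|\mu\|_1$ suffices. Otherwise let $J$ be least such that $K=(\Lambda^{100})^{1.5^J}\ge n$. Then $J\le\lceil\log_{1.5}\log n\rceil$, so $9000^J\le\Lambda^{24}$. Start from Lemma~\ref{lem:base} with $\theta=\frac34\cdot9000^{-J}$, and apply Lemma~\ref{lem:step} $J$ times. This gives $\cH(K,B,3/4)$ with $B=C_*^J\Lambda^{140}=\Lambda^{O(1)}$.

Normalize $\|\mu\|_1=1$ and put $\Delta=\|\Del_\delta(\mu)\|_1$. Use the setting $A=kB$, $T=n$, $L=w=\lfloor AK\rfloor$, $\lambda=\lambda_{A,w}$. Every window in a probe contains $[1,n]$, so its trace can be simulated from a trace of the unpadded string. By Lemma~\ref{lem:count}(c), probes of type $p$ have $|\mu(F)|\le N^4\Delta$. Since $\mu(F)$ is a polynomial in the gap weights, Lemma~\ref{lem:count}(d) shows that probes of type $3/4$ have $|\mu(F)|\le N^4\Delta^{p/3}$. Hence $e^{-A}\le N^4\Delta^{p/3}$, and $\Delta\ge e^{-6A/p}$.
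\end{proof}

\subsection{Simulating products}

Call a tuple $\bt=(s_1,t_1,\dots,s_h,t_h)$ \emph{$\rho$-admissible} if $s_j\le t_j$ for all $j$ and no integer lies in more than $\rho$ of the windows $(s_j,t_j]$. Given counts $E_1,\dots,E_h$ and a weight $W$ on such tuples, put
\[
\Phi_W(x)=\sum_{\bt}W(\bt)\prod_{j=1}^hE_j(x;s_j,t_j).
\]
The next lemma says that probes can simulate $\Phi_W$ when $W$ is smooth.

\begin{lemma}\label{lem:sim}
Fix a setting, a type $\theta$, and $0<D\le\min(A,\theta L)$. Let $\|\mu\|_1=1$, and suppose that $|\mu(F)|\le e^{-D}$ for all probes of type $\theta$. Let $h\le400\Lambda$, and assume the following.
\begin{enumerate}
\item Every product of at most $\rho$ gap weights of $E_1,\dots,E_h$ lies in $\D_{2\theta/3}$, and $|\prod_jE_j|\le M\le1$ for all strings and windows.
\item $W$ is supported on $\rho$-admissible tuples with entries in $(T-4L,T+w]$.
\item For some $\Omega$ with $\Omega^2\le D\theta/(120L)$, we have $|\widehat W(\omega)|\le\eta$ at every $\omega\in[-\pi,\pi]^{2h}$ for which $\|\omega\|_1>\Omega$ or $|\Sigma\omega|>A/w$.
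\end{enumerate}
Then $|\mu(\Phi_W)|\le N^{6h+6}\big(M\eta+\|W\|_1e^{-D/10}\big)$.
\end{lemma}
\begin{proof}
Let $d$ be the sum of the degrees of the $E_j$. If $N^d>e^{D/10}$, then $|\Phi_W|\le\|W\|_1N^{-d}$ and we are done. So assume $N^d\le e^{D/10}$, and put $\gamma=D/(20L)$.

\smallskip\noindent{\bf A single frequency.}
For $\|\omega\|_1\le\Omega$ let
\[
\Psi_\omega(x;a,b)=\sum_{\bt}e^{i\omega\cdot(\bt-a\one)}\prod_jE_j(x;s_j,t_j),
\]
where the sum is over all $\rho$-admissible tuples with entries in $(a,b]$. Expand the counts. Each term has $d+2h$ indices, namely the selected positions and the endpoints. Group the terms by the weak ordering of these indices and by the bits of $x$ at them. There are at most $N^{d+2h}$ groups, and every constraint on the indices depends only on the group.

After multiplication by $e^{-\gamma(b-a)}$, a term is a product of factors, one for each position of $(a,b]$. The factor at a position is $e^{-\gamma+i\alpha}$ times at most $\rho$ gap weights, where $\alpha$ is the sum of the coordinates of $\omega$ that belong to endpoints at or after that position. Within a group, this factor is constant on each gap between consecutive indices. It lies in $\D_\theta$ by Lemma~\ref{lem:count}(a) and (b), because $\gamma^2+\Omega^2\le\theta\gamma/3$. Accounting for the normalization of counts, we get
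\[
\Psi_\omega(x;a,b)=e^{\gamma(b-a)}\sum_ic_iE_i'(x;a,b),\qquad\sum_i|c_i|\le N^{d+6h},
\]
where the $E_i'$ have type $\theta$, and neither $c_i$ nor $E_i'$ depends on $a,b$.

Now fix $a=T-4L$ and $b=T+3w$. The function $\sum_{u,u'}\lambda(u)\lambda(u')\Psi_\omega(x;a+u,b+u')$ is a combination of probes of total weight at most $e^{9\gamma L}N^{d+6h}$. So $\mu$ gives it a value of modulus at most $N^{6h}e^{-D/10}$.

\smallskip\noindent{\bf Summing the frequencies.}
Let $W_0(\bt)=(2\pi)^{-2h}\int_{\|\omega\|_1\le\Omega}\widehat W(\omega)e^{i\omega\cdot\bt}\,d\omega$, so that $|W_0-W|\le\eta$ pointwise. Integrating the preceding bound against $(2\pi)^{-2h}\widehat W(\omega)e^{ia\Sigma\omega}$ gives $|\mu(\Phi_{W'})|\le\|W\|_1N^{6h}e^{-D/10}$, where
\[
W'(\bt)=\sum_{u,u'}\lambda(u)\lambda(u')\,\one\big[\bt\text{ is admissible with entries in }(a+u,b+u']\big]\,W_0(\bt-u\one).
\]
Let $W''$ be the same sum with $W$ in place of $W_0$. Then $|W'-W''|\le N^4\eta$. By assumption 2 the indicator in $W''$ is redundant, so $\widehat{W''}(\omega)=\widehat\lambda(0)\widehat\lambda(\Sigma\omega)\widehat W(\omega)$. Hence $|W''-W|\le3\|W\|_1e^{-A}+3N^2\eta$ pointwise. Together these weights are supported on at most $N^{2h}$ tuples. The lemma now follows from $|\mu(\Phi_W-\Phi_{W'})|\le M\|W-W'\|_1$.
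\end{proof}

\subsection{Proof of Lemma~\ref{lem:base}}

Write $K=\Lambda^{100}$ and $B=\Lambda^{140}$. Suppose that $\mu$ is a counterexample on $k\le A/B$ strings, with $\|\mu\|_1=1$. By Lemma~\ref{lem:count}(d), probes of type $3/4$ have $|\mu(F)|\le N^4e^{-A\theta/3}\le e^{-D}$, where $D=A\theta/4$. Put
\[
r=\Lambda^3A/B,\qquad w_0=\lceil A\theta/\Lambda^3\rceil,\qquad\lambda_0=\lambda_{r,w_0}.
\]

Consider a node with split time $d$. Let $s$ be the word that the strings below it share on $(d-5w_0,d-1]$. One of $s0$ and $s1$ has no period of length at most $2w_0$. Indeed, if they had such periods $i$ and $j$, then
\[
0=s_{5w_0-i}=s_{5w_0-i-j}=s_{5w_0-j}=1 .
\]
Call this word $y$. For each string in the family there is at most one $u\in[-w_0,w_0]$ such that $y$ occupies $(d-5w_0+u,d+u]$. Let $U$ be the set of nonzero $u$ that arise in the whole family, so that $|U|\le k$. Put
\[
\beta(u)=\frac{\lambda_0(u)}{\lambda_0(0)}\prod_{u_0\in U}\Big(1-\frac u{u_0}\Big).
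\]
The count $E=E_{y,(0,\dots,0,1)}$ is $N^{-10w_0}$ times the indicator that the window begins with $y$. So on the whole family, the function
\[
I(x)=N^{10w_0}\sum_{u,u'}\beta(u)\frac{\lambda_0(u')}{\widehat\lambda_0(0)}E(x;\,d-5w_0+u,\ d+2w_0+u')
\]
is the indicator that $y$ occupies $(d-5w_0,d]$. One of $I$ and $1-I$ equals $1$ on the light child of the node and $0$ on the heavy child.

For each string $x$, multiply these functions over the light edges on its path. The product $I_x$ is $\zo$-valued on the family, equals $1$ at $x$, and vanishes at all $x'\prec x$. Back-substitution gives $\max_x|\mu(I_x)|\ge2^{-k}$. Expanding $I_x$, we find a product of $h\le\Lambda$ functions $I$ on which $\mu$ has modulus at least $2^{-k-\Lambda}$. This product is $\Phi_W/M$, where $M=N^{-10w_0h}$ and $\|W\|_1\le N^{O(k\Lambda)}$.

By Lemma~\ref{lem:ker}(b) and (c), $|\widehat W(\omega)|\le N^{O(k\Lambda)}e^{-r}$ whenever $\|\omega\|_1>24\Lambda r/w_0$. We have $24\Lambda r/w_0\le1/K\le A/w$, and all gap weights are $0$ or $1$. So Lemma~\ref{lem:sim} applies with type $3/4$, $\rho=\Lambda$ and $\Omega=1/K$. It gives
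\[
2^{-k-\Lambda}\le N^{O(k\Lambda)}\big(e^{-r}+N^{10w_0\Lambda}e^{-D/10}\big).
\]
This is false for large $n$, because $r\ge k\Lambda^3$, while $k\Lambda^2$ and $w_0\Lambda^2$ are both $O(D/\Lambda)$.\qed

\subsection{Finding a single frequency}

In the application of the next lemma, row $v$ is a statistic and column $v'$ is the difference of two strings. The variable $t$ slides the statistic along the strings.

\begin{lemma}\label{lem:freq}
Let $1\le m\le A/\Lambda$ and $\Lambda^2A\le w\le N$. Put $\sigma=A/w$, $\Omega=10^6\sigma$ and $\lambda^\circ=\lambda_{88000A,w}$. Let $T_1,\dots,T_m\in[1004w,N-w]$. Let the functions $g_{vv'}:\Z\to\C$, for $1\le v,v'\le m$, be supported on $[0,N]$ and satisfy the following.
\begin{enumerate}
\item[(i)] $|g_{vv'}|\le e^{5A}$, and $g_{vv'}(t)=0$ for $t<t_{v'}:=T_{v'}-1004w$.
\item[(ii)] If $T_{v'}>T_v$, then $g_{vv'}(t)=0$ for $t\le T_v+w$. Moreover $\det(g_{vv'}(T_v))=1$.
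\item[(iii)] $\big|\sum_u\lambda^\circ(u)g_{vv'}(T_v+u)-g_{vv'}(T_v)\big|\le e^{-900A}$.
\end{enumerate}
Then there is a real $\xi$ such that the matrix
\[
\Big(\sum_t(t/N)^je^{-i\xi t}g_{vv'}(t)\Big)_{(v,j),\,v'}\qquad(0\le j<m)
\]
has $\rk_\tau\ge0.95m$ for some $\tau=e^{-O(A)}$. In addition, if $m=1$, then $|\widehat g_{11}|\ge e^{-O(A)}$ on at least $90\%$ of the interval $[-\Omega,\Omega]$.
\end{lemma}
\begin{proof}
Write $G_{vv'}(z)=\sum_tg_{vv'}(t)z^t=z^{t_{v'}}\tilde G_{vv'}(z)$. Each $\tilde G_{vv'}$ is a polynomial bounded by $e^{6A}$ on the unit disc. We use throughout that $N^{O(m)}=e^{O(A)}$.

\smallskip\noindent{\bf First step: one frequency for each row.}
The matrix $X_{vv'}=e^{-\sigma(T_v-T_{v'})}g_{vv'}(T_v)$ has determinant $1$. By (i) and (ii) its norm is at most $e^{6A}$. So $\rk_{e^{-600A}}X\ge0.99m$. Let $\Xi_v$ consist of the $3N$ points of $\frac{2\pi}{3N}(\Z+\frac vm)$ in $(-\pi,\pi]$. Discrete Fourier inversion gives
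\[
e^{-\sigma(T_v-T_{v'})}\sum_u\lambda^\circ(u)g_{vv'}(T_v+u)=\frac1{3N}\sum_{\xi\in\Xi_v}e^{i\xi T_v}\,\widehat{\lambda^\circ}(i\sigma-\xi)\,e^{\sigma T_{v'}}G_{vv'}(e^{-\sigma-i\xi}).
\]
By (ii) and (iii), the left side is within $e^{-900A}$ of $X_{vv'}$. On the right, $e^{\sigma T_{v'}}|G_{vv'}|\le e^{1010A}$, so by Lemma~\ref{lem:ker}(b) the terms with $|\xi|>\Omega$ contribute less than $e^{-900A}$. The remaining terms therefore form a matrix with $\rk_{e^{-601A}}\ge0.99m$.

By Lemma~\ref{lem:rank}(b), this matrix has a minor of order $\lceil0.99m\rceil$ and modulus at least $e^{-O(mA)}$. Keep only the rows and columns of this minor, and write $m$ for its order from now on. The two later steps each lose one more factor $0.99$, and $0.99^3>0.95$. We have $|\widehat{\lambda^\circ}(i\sigma-\xi)|\le e^{O(A)}$. Expanding the minor multilinearly in its rows, we find $\xi_v\in\Xi_v\cap[-\Omega,\Omega]$ such that, with $z_v=e^{-i\xi_v}$, the polynomial
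\[
\Delta(\zeta)=\det\big(\zeta^{-t_{v'}}G_{vv'}(\zeta z_v)\big)
\]
satisfies $|\Delta(e^{-\sigma})|\ge e^{-O(mA)}$. The $\xi_v$ are at distance at least $N^{-2}$ from one another.

If $m=1$, this says that $|\tilde G_{11}(z)|\ge e^{-O(A)}$ at $z=e^{-\sigma-i\xi_1}$. The function $\ln(e^{6A}/|\tilde G_{11}|)$ is nonnegative on the unit circle. By Jensen's inequality, its Poisson integral at $z$ is $O(A)$. On the arc of angles $[-\Omega,\Omega]$, the Poisson kernel is at least a constant times $1/\Omega$. So the mean of the function on this arc is $O(A)$, and Markov's inequality gives the last assertion of the lemma.

\smallskip\noindent{\bf Second step: merging the frequencies.}
Put $\varrho=\exp(-6e^{500}\Omega)$, which is close to $1$ for large $n$. On the unit circle $|\Delta|\le e^{O(mA)}$. Since $\ln(1/\varrho)/\sigma$ is an absolute constant, the three-circles theorem gives $\zeta$ with $|\zeta|=\varrho$ and $|\Delta(\zeta)|\ge e^{-O(mA)}$. The points $y_v=\zeta z_v$ lie on an arc $\Gamma$ of the circle $|z|=\varrho$, of angle $2\Omega$. Let $\Gamma^+$ be the set of points within $1/N$ of $\Gamma$.

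Let $R$ be an integer to be chosen, and let $P_{vv'}$ be the Taylor polynomial of degree $R$ of $\tilde G_{vv'}$ at $y_v$. Every point of $\Gamma^+$ is within $3\Omega\le e^{-500}(1-\varrho)$ of $y_v$. So $|\tilde G_{vv'}-P_{vv'}|\le e^{6A-500R}$ on $\Gamma^+$. Let $\mathcal L_v$ be the Lagrange polynomials for the nodes $y_v$. They are bounded by $e^{O(A)}$ on $\Gamma^+$. Define
\[
f_{v'}(z)=z^{t_{v'}}\sum_v\mathcal L_v(z)P_{vv'}(z),\qquad f^\circ_{v'}(z)=\sum_v\mathcal L_v(z)G_{vv'}(z).
\]
Then $f_{v'}(y_v)=G_{vv'}(y_v)$, so $|\det(f_{v'}(y_v))|=\varrho^{\sum t_{v'}}|\Delta(\zeta)|$.

The Wronskian $\Wr$ of the $f_{v'}$ is a power of $z$ times a polynomial of degree at most $m(R+m)$. It therefore has at most $m(R+m)$ nonzero roots. We compare each factor $\max_v|y_v-\zeta_a|$ in Lemma~\ref{lem:wr} with the geometric mean of $|y-\zeta_a|$ over $y\in\Gamma$. For $\zeta_a=0$ the two are equal. In general, let $y^*\in\Gamma$ be nearest to $\zeta_a$, at distance $d$, and let $|\Gamma|$ be the length of the arc. For $y\in\Gamma$,
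\[
|y-\zeta_a|\ge\frac{d+|y-y^*|}3\ge\frac{|y-y^*|}{3|\Gamma|}\,(d+|\Gamma|)\ge\frac{|y-y^*|}{3|\Gamma|}\max_v|y_v-\zeta_a| .
\]
The mean of $\ln(|y-y^*|/(3|\Gamma|))$ over $\Gamma$ is at least $-4$. Also $\prod_{v<v'}|y_v-y_{v'}|\le1$. So Lemma~\ref{lem:wr} gives a point $y\in\Gamma$ with
\[
\varrho^{-\sum t_{v'}}|\Wr(y)|\ge e^{-4m(R+m)-O(mA)} .
\]

The left side is the modulus of the determinant of $J=(\varrho^{-t_{v'}}f_{v'}^{(j)}(y))_{j,v'}$, where $0\le j<m$. Let $J^\circ$ be the same matrix for $f^\circ$. On $\Gamma^+$ we have $|z|^{t_{v'}}=O(\varrho^{t_{v'}})$. Cauchy's estimates therefore give $\|J\|\le e^{O(A)}$ and $\|J-J^\circ\|\le e^{O(A)-500R}$, with constants independent of $R$. By Lemma~\ref{lem:rank}(a), at least $0.99m$ singular values of $J$ are at least $e^{-400R-O(A)}$. Choosing $R$ to be a large constant times $A$, we conclude that $\rk_\tau J^\circ\ge0.99m$ for some $\tau=e^{-O(A)}$.

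\smallskip\noindent{\bf Third step: returning to the unit circle.}
Consider the matrix of polynomials
\[
H(z)=\Big(\sum_t(t/N)^jg_{vv'}(t)z^{t-t_{v'}}\Big)_{(v,j),\,v'} .
\]
By the Leibniz rule, and up to unimodular factors on the columns, $J^\circ=YH(y)$ with $\|Y\|\le e^{O(A)}$. So $H(y)$ has a minor of order $\lceil0.99m\rceil$ and modulus at least $e^{-O(mA)}$. By the maximum principle, this minor is at least as large at some point $e^{-i\xi}$ of the unit circle. Up to unimodular factors on the columns, $H(e^{-i\xi})$ is a submatrix of the matrix in the statement. Lemma~\ref{lem:rank}(a) finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}

Assume $\cH(K,B,\theta)$. Suppose that $\cH(K^{3/2},C_*B,9000\theta)$ fails in the setting $(A',T',L',w',\lambda')$, for a measure $\mu$ on $k$ strings with $\|\mu\|_1=1$. Translate so that $T'=10L'$. We choose $C_*\ge10^8$ at the end, and no implied constant below depends on it. Put
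\[
A_0=\frac{A'}{C_*},\quad r_*=\frac{A'}{10^5},\quad L=2\Big\lfloor\frac{A_0K}{2\Lambda^2}\Big\rfloor,\quad w_1=2\Big\lfloor\frac L{\Lambda^4}\Big\rfloor,\quad w_2=\Lambda w_1,\quad w_3=\Big\lfloor\frac{w'}4\Big\rfloor .
\]
Then $k\le A_0/B$ and
\[
A_0K^{0.9}\le A_0K/\Lambda^6\le w_1\le w_2<L\le w'/100 .
\]
So $\cH(K,B,\theta)$ is available for this $L$, for $w\in\{w_1,w_2\}$, and for every first parameter $A$ in $[A_0/\Lambda^2,A_0]$. We use it with the kernels
\begin{equation}\label{eq:kernels}
\lambda=\lambda_{r,w/2}*\lambda_{r_*,w/2},\qquad\max(A,2)\cdot 2\le r\le r_*,
\end{equation}
which are allowed by Lemma~\ref{lem:ker}(a). The first factor will give the bandwidth needed in Lemma~\ref{lem:freq}, and the second the accuracy needed in Lemma~\ref{lem:sim}.

\subsubsection{Fields, atoms and monomials}

A \emph{field} is a real-valued function $\sum_ic_i\Pi_i$ with $\sum_i|c_i|\le1$. Here each $\Pi_i$ is a product of at most $\Lambda$ probes of type $\theta$ with the parameters just described. The ranges of these probes must lie in $(-L'-6L,4w_1]$ and cover no integer more than $14$ times.

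Each $\Pi_i$ has the form $\Phi_W$, where $W$ is a tensor product of one-variable weights, two for each probe. Each of these weights has $\ell_1$ norm at most $N^2$. Since $\gamma\le r/w$, Lemma~\ref{lem:ker}(b) shows that its transform has modulus
\begin{equation}\label{eq:tails}
\text{at most }Ne^{-r}\text{ for }22r/w\le|\omega|\le\pi,\qquad\text{at most }Ne^{-r_*}\text{ for }22r_*/w\le|\omega|\le\pi .
\end{equation}

Let $\chi$ be the convolution of $\lambda_{r_*,w_3}/\widehat\lambda_{r_*,w_3}(0)$ with the indicator of $[T'-L'-2w_3,T'+2w_3]$. It equals $1$ on $[T'-L'-w_3,T'+w_3]$ and vanishes outside $[T'-L'-3w_3,T'+3w_3]$. An \emph{atom} of frequency $\xi\in\mathbb R$ is a function
\[
a(x)=\sum_t\chi(t)\,(t/N)^je^{-i\xi t}F(\sS^tx),
\]
where $F$ is a field and $0\le j\le k$. Its conjugate is an atom of frequency $-\xi$. A \emph{monomial} is a product of at most $400$ atoms whose frequencies have sum at most $1/w'$ in modulus. The empty product is allowed. Atoms and monomials are bounded by $N^{O(\Lambda)}$. Let $\|\nu\|_*$ be the supremum of $|\nu(Q)|$ over all monomials $Q$.

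\begin{claim}\label{cl:small}
$\|\mu\|_*\le e^{O(A_0)-r_*}$.
\end{claim}
\begin{proof}
By linearity we may treat each field as a single product $\Pi_i$. A monomial is then $\Phi_W$, with $h\le400\Lambda$ and $\|W\|_1\le N^{O(\Lambda)}$. The weight $W$ is supported on $6000$-admissible tuples with entries in $(T'-4L',T'+w']$.

The transform $\widehat W$ is a product over the atoms. Consider an atom with frequency $\xi$ and variables $\omega'$. It contributes the transforms of its one-variable weights, times the transform of $\chi(t)(t/N)^j$ at $\xi+\Sigma\omega'$. By \eqref{eq:tails} and Lemma~\ref{lem:ker}(c), we have $|\widehat W(\omega)|\le e^{O(A_0)-r_*}$ unless both of the following hold: every coordinate of $\omega$ is at most $22r_*/w_1$ in modulus, and every $\xi+\Sigma\omega'$ is within $12r_*/w_3$ of $2\pi\Z$. When both hold,
\[
\|\omega\|_1\le\Lambda^8/K\qquad\text{and}\qquad|\Sigma\omega|\le4800r_*/w_3+1/w'\le A'/w' .
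\]
Apply Lemma~\ref{lem:sim} with type $9000\theta$, $D=A'$, $\rho=6000$, $M=1$ and $\Omega=\Lambda^8/K$. Its first assumption follows from Lemma~\ref{lem:count}(a). Its condition on $\Omega$ holds because $A'/L'\ge K^{-3/2}$, $K^{1/2}\ge\Lambda^{50}$ and $\theta\ge\Lambda^{-25}$.
\end{proof}

\begin{claim}\label{cl:med}
Let $A_0/\Lambda\le A\le A_0$, and let $\cG$ be a nonempty subfamily of at most $A/B$ strings. Then every signed measure $\nu$ on $\cG$ has $\med(\nu)\le e^{O(A)}\|\nu\|_*$.
\end{claim}

We first deduce the lemma from the two claims. Let $\mu_i$ be the restriction of $\mu$ to the $\lfloor k/2^i\rfloor$ strings on which $|\mu|$ is largest. Let $m_i$ be the largest value of $|\mu|$ on the other strings, with $m_0=0$. Put $A^{(i)}=\max(2^{-i},1/\Lambda)A_0$. For $i\le\log k$, Claim~\ref{cl:med} gives
\[
m_{i+1}=\med(\mu_i)\le e^{O(A^{(i)})}\big(\|\mu\|_*+N^{O(\Lambda)}m_i\big).
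\]
For these $i$ we have $A^{(i)}\ge B\ge\Lambda^{140}$, and $\sum_iA^{(i)}\le3A_0$. Iterating gives $1/k\le\max_x|\mu(x)|\le e^{O(A_0)}\|\mu\|_*$. Since $r_*=C_*A_0/10^5$, this contradicts Claim~\ref{cl:small} when $C_*$ is a large enough constant.

It remains to prove Claim~\ref{cl:med}. Note that $A\ge B$. From now on we take $r=1000A$ in \eqref{eq:kernels}, and we use $\lambda^\circ$ and $\Omega$ from Lemma~\ref{lem:freq} with $w=w_1$.

Suppose that each product in a field $F$ has one probe with $w=w_1$, and that its other probes have $w=w_2$. By \eqref{eq:tails}, its weight satisfies $|\widehat W(\omega)|\le N^{O(\Lambda)}e^{-r}$ unless
\[
|\Sigma\omega|\le44r/w_1+44\Lambda r/w_2=88r/w_1 .
\]
On that band $\widehat{\lambda^\circ}$ is within $e^{-88r}$ of $1$. Convolving the field with $\lambda^\circ$ multiplies $\widehat W(\omega)$ by $\widehat{\lambda^\circ}(\Sigma\omega)$, and the weights involved are supported on $N^{O(\Lambda)}$ tuples. Hence, for every string $x$,
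\begin{equation}\label{eq:repro}
\Big|\sum_u\lambda^\circ(u)F(\sS^ux)-F(x)\Big|\le N^{O(\Lambda)}e^{-1000A}.
\end{equation}

\subsubsection{Families with more than $100$ strings}

Write $k'=|\cG|$.

\smallskip\noindent{\bf Making gaps.}
Cut $\Z$ into \emph{blocks} of length $L/2$, and call the first $4w_2$ points of each block its \emph{margin}. Delete every string whose path takes a light edge at a split time lying in a margin. If the offset of the blocks is random, a given string is deleted with probability at most $\Lambda\cdot8w_2/L\le0.01$. Fix an offset for which the family $\cG'$ of survivors has at least $0.99k'$ strings. Of any two survivors, one takes a light edge where they split. So no split time of $\cG'$ lies in a margin. From now on we use the trie of $\cG'$.

Also cut $\Z$ into \emph{cells} of length $1000w_1$. Keep a node unless its split time is among the first $5w_1$ points of a cell. For a suitable offset of the cells, the number $m$ of kept nodes is at least $0.99(0.99k'-1)\ge0.97k'$. For a kept node $v$, let $d_v$ be its split time, and let $T_v$ be the last point of the cell containing $d_v$. Let $x_v$ and $y_v$ be the leaves reached from the light and the heavy child of $v$ by following heavy edges. Then $y_v\prec x_v$, the two strings split at $d_v$, and the $x_v$ are distinct.

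\smallskip\noindent{\bf A field for each node.}
Fix a kept node $v$. Let $\beta_1<\dots<\beta_h$ be the blocks in which the path to $x_v$ takes a light edge. Then $h\le\Lambda$ and $d_v\in\beta_h$. Let $\cG_j$ be the set of strings of $\cG'$ that agree with $x_v$ before the block $\beta_j$. It has at most $2^{1-j}k'$ elements. Put $A_j=\max(2^{1-j},1/\Lambda)A$, so that $|\cG_j|\le A_j/B$ and $\sum_{j=1}^hA_j\le3A$.

For $j<h$, divide $\cG_j$ into classes according to agreement through the end of $\beta_j$, and choose one string from each class. The split times of the chosen strings lie in $\beta_j$. Interpolate with parameters $A_j$, $T=\max\beta_j$ and $w=w_2$. This gives a function $F_j$ that equals $1$ at the string chosen from the class of $x_v$, and $0$ at the other chosen strings. It depends only on positions up to the end of the next margin, and strings in the same class agree up to that point. So on all of $\cG_j$, the function $F_j$ is the indicator of the class of $x_v$.

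For $j=h$, let $\cR$ be the set of all $x_{v'}$ and $y_{v'}$ with $v'$ kept and $T_{v'}=T_v$. After time $T_v$ these strings follow only heavy edges, so any two of them split by time $T_v$. The split times of $\cR\cap\cG_h$ therefore lie in $[\min\beta_h,T_v]\subseteq(T_v-L,T_v]$. Interpolate with parameters $A_h$, $T=T_v$ and $w=w_1$. This gives a function $F_h$ that equals the indicator of $x_v$ on $\cR\cap\cG_h$.

Let $I_v=F_1\cdots F_h$. Then $I_v(x_v)=1$. If $y\in\cR$ and $y\prec x_v$, then $y$ splits from $x_v$ in some block $\beta_j$. In that case $y\in\cG_j$ and $F_j(y)=0$, so $I_v(y)=0$.

All the ranges of the factors end by $T_v+4w_1$, because $d_v$ is not in a margin. If the range of $F_j$ contains $t$, then $\beta_j$ meets $[t-3L/2,t+5L)$, and at most $14$ blocks meet this interval. So
\[
F^v(x)=e^{-3A}I_v(\sS^{-T_v}x)
\]
is a field, and it satisfies \eqref{eq:repro}.

\smallskip\noindent{\bf The rank bound.}
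For kept nodes $v$ and $v'$, put
\[
g_{vv'}(t)=e^{3A}\chi(t)\big(F^v(\sS^tx_{v'})-F^v(\sS^ty_{v'})\big).
\]
We check the assumptions of Lemma~\ref{lem:freq} with $w=w_1$. The function $g_{vv'}$ is bounded by $e^{5A}$ and vanishes for $t<d_{v'}-4w_1$. This gives (i). If $T_{v'}>T_v$, then $d_{v'}>T_v+5w_1$, which gives the first part of (ii). The matrix $g_{vv'}(T_v)=I_v(x_{v'})-I_v(y_{v'})$ is thus block triangular, with one diagonal block for each cell. Order the nodes of a cell by the strings $x_v$ under $\prec$. By the properties of $I_v$, the diagonal block is then triangular with ones on the diagonal. So the determinant is $1$. Finally, (iii) follows from \eqref{eq:repro}, since $\chi=1$ on $[T_v-w_1,T_v+w_1]$.

The lemma gives $m^2$ atoms $a$ of one common frequency for which the matrix $(a(x_{v'})-a(y_{v'}))$ has $\rk_\tau\ge0.95m\ge0.8k'$, with $\tau=e^{-O(A)}$. This matrix is the matrix of values of the atoms on $\cG$, times a matrix of norm at most $2k'$. So the matrix of values satisfies the same rank bound, with a smaller $\tau=e^{-O(A)}$. Each product $a\overline{a'}$ of two of these atoms is a monomial. Lemma~\ref{lem:rank}(c) now gives the claim.

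\subsubsection{Families with at most $100$ strings}

Let $x\ne y$ in $\cG$ split at time $d$. Interpolate on $\{x,y\}$ with parameters $A$, $T=d$ and $w=w_1$. After shifting and scaling as above, we get a field $F$ with $F(\sS^dx)=e^{-3A}$ and $F(\sS^dy)=0$. Let $a_\xi$ be its atom with $j=0$ and frequency $\xi$. Lemma~\ref{lem:freq} applies with $m=1$, $T_1=d$ and $g_{11}(t)=e^{3A}\chi(t)(F(\sS^tx)-F(\sS^ty))$. So for some $\tau=e^{-O(A)}\le1$, the set
\[
U=\{\xi\in[-\Omega,\Omega]:|a_\xi(x)-a_\xi(y)|\ge\tau\}
\]
fills at least $90\%$ of the interval. It is symmetric, because $a_{-\xi}=\overline{a_\xi}$.

Put $\xi_0=1/(100w')$. Consider products of at most four of the $a_\xi$ whose frequencies have sum at most $\xi_0$ in modulus. Let $\eta$ be the supremum of $|Q(x)-Q(y)|$ over such products $Q$. We show that $\eta\ge e^{-O(A)}$.

We may assume that $\eta'=(3/\tau)^4\eta\le1/2$. For $\xi\in U$, one of $|a_\xi(x)|$ and $|a_\xi(y)|$ is at least $\tau/2$, and their squares differ by at most $\eta$. So $|a_\xi(y)|\ge\tau/3$. Put $\kappa(\xi)=a_\xi(x)/a_\xi(y)$. A product of at most four values of $\kappa$ on $U$ is within $\eta'$ of $1$ whenever the sum of the frequencies is at most $\xi_0$ in modulus.

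By the density of $U$, every $\xi\in[-\Omega,\Omega]$ can be written as $\xi'+\xi''$ with $\xi',\xi''\in U$. Fix such a choice and put $\tilde\kappa(\xi)=\kappa(\xi')\kappa(\xi'')$. Each of the following numbers is within $\eta'$ of $1$:
\[
\tilde\kappa(0);\qquad\tilde\kappa(\xi_1)\overline{\tilde\kappa(\xi_2)}\ \text{ for }|\xi_1-\xi_2|\le\xi_0;\qquad\tilde\kappa(\xi)\overline{\kappa(\xi)}\ \text{ and }\ |\kappa(\xi)|^2\ \text{ for }\xi\in U .
\]
Walk from $0$ to a point $\xi\in U$ in at most $N$ steps of length at most $\xi_0$, and add the arguments. This gives $|\kappa(\xi)-1|=O(N\eta')$. On the other hand, $|\kappa(\xi)-1|\ge\tau/|a_\xi(y)|\ge\tau e^{-A}$. So $\eta\ge e^{-O(A)}$.

Now fix $x\in\cG$. For every other $y\in\cG$, take a product $Q_y$ as above with $|Q_y(x)-Q_y(y)|\ge e^{-O(A)}$. The function $\prod_{y\ne x}(Q_y-Q_y(y))$ vanishes on $\cG\setminus\{x\}$ and has modulus at least $e^{-O(A)}$ at $x$. It is a combination of monomials of total weight $e^{O(A)}$. Hence $|\nu(x)|\le e^{O(A)}\|\nu\|_*$ for every $x\in\cG$. This proves Claim~\ref{cl:med}, and with it Lemma~\ref{lem:step}.\qed

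\section{Lower bounds for populations of size at most $\ell$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $s=m-1\ge m/2$, $a=\lfloor(n-m)/2\rfloor$ and $b=n-m-a$. For $0\le j\le s$ let $x^j=0^{a+j}\,1\,0^{b+s-j}$. Let $\bX$ and $\bY$ give $x^j$ probability $2^{1-s}\binom sj$, for even $j$ and for odd $j$ respectively. Let $\Delta$ be the total variation distance between their trace distributions.

When the $1$ is deleted, the trace has the same law for every $j$. Encode any other trace $0^i10^{i'}$ as $y^iz^{i'}$. The difference of the two trace distributions then has generating function
\[
2p^{s+1}(\delta+py)^a(\delta+pz)^b\Big(\frac{z-y}2\Big)^s .
\]
The sum $\|\cdot\|_1$ of the moduli of the coefficients is submultiplicative, so $\Delta\le p^s$.

Next let $t=\lfloor a/s\rfloor$, and suppose $t\ge1$. Write $z-y=(1-y)-(1-z)$. By unimodality of the binomial distribution,
\[
\Big\|(\delta+py)^t(\delta+pz)^t\,\frac{z-y}2\Big\|_1\le\big\|(\delta+py)^t(1-y)\big\|_1=2\max_i\Pr[\mathrm{Bin}(t,p)=i]=O\big((tp\delta)^{-1/2}\big).
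\]
So $\Delta\le\big(O(1)/\sqrt{tp\delta}\big)^s$ as well. Use this second bound when $n/m$ exceeds a large constant depending on $\delta$, and the first bound otherwise. In both cases $\Delta\le(2n/m)^{-cm}$ for some $c=c(\delta)>0$.

The distributions $(\frac12\pm2\eps)\bX+(\frac12\mp2\eps)\bY$ are supported on at most $m\le\ell$ strings and are at distance $4\eps$ from each other. A learner must therefore distinguish them. Let $P$ and $Q$ be the trace distributions of $\bX$ and $\bY$. The squared Hellinger distance between the trace distributions of the two mixtures is
\[
O\Big(\eps^2\sum\frac{(P-Q)^2}{P+Q}\Big)=O(\eps^2\Delta).
\]
So the learner needs at least a constant times $\eps^{-2}/\Delta$ traces.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:ker}}

Let $\lambda_{r,w}$ be the restriction to $[-w,w]$ of
\[
\lambda(u)=\frac{\sin(6ru/w)}{\pi u}\,e^{-3ru^2/w^2},\qquad\lambda(0)=\frac{6r}{\pi w}.
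\]
By Poisson summation, $\widehat\lambda(\omega)=\int_{\mathcal J}\varphi(\omega-\xi)\,d\xi$. Here $\mathcal J=[-6r/w,6r/w]+2\pi\Z$, and $\varphi$ is the centered Gaussian density of variance $6r/w^2$. Let $|\mathrm{Im}\,\omega|\le r/w$. Then $\int_{\mathbb R}\varphi(\omega-\xi)\,d\xi=1$ and $|\varphi(\omega-\xi)|\le e^{r/12}\varphi(\mathrm{Re}\,\omega-\xi)$.

In (a), $\mathrm{Re}\,\omega$ is at distance at least $5r/w$ from the complement of $\mathcal J$. In (b), it is at distance at least $5r/w$ from $\mathcal J$. In either case the error for $\widehat\lambda$ is at most $2e^{r/12-25r/12}=2e^{-2r}$. Restricting to $[-w,w]$ changes the transform by at most $\frac2{\pi w}\sum_{u>w}e^{-2ru/w}\le e^{-2r}$. Since $3e^{-2r}\le e^{-r}$, this proves (a) and (b).

Part (c) follows from (b) and Cauchy's estimate for the $j$-th derivative of $\widehat f\,\widehat\lambda_{r,w}$ on a circle of radius $1/N$.\qed

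\section{Proof of Lemma~\ref{lem:wr}}

We use a theorem of Karp and Purbhoo. The operators in it are closely related to the higher Gaudin Hamiltonians of \cite{ALTZ14}; see \cite{KMT24}. Eremenko and Zhang \cite{EZ26} derive other analytic estimates from the same theorem.

Let $f_1,\dots,f_m$ be linearly independent polynomials with Wronskian $\Wr(z)=c\prod_{a=1}^R(z-\zeta_a)$. For a partition $\kappa$, let $M^\kappa$ be its Specht module, $\chi^\kappa$ the character of that module, and $s_\kappa$ the Schur polynomial. If $\kappa$ has at most $m$ parts, define a Pl\"ucker coordinate and an element of the group algebra $\C[\mathfrak S_R]$ by
\[
\Delta^\kappa=\det\big(f_j^{(\kappa_{m+1-i}+i-1)}(0)\big)_{i,j},\qquad
\beta^\kappa=\sum_{\substack{X\subseteq\{1,\dots,R\}\\|X|=|\kappa|}}\ \prod_{a\notin X}(-\zeta_a)\sum_{\pi\in\mathfrak S_X}\chi^\kappa(\pi)\,\pi .
\]

\begin{theorem}[{\cite[Theorem 1.3(v)]{KP23}}]\label{thm:kp}
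There are a partition $\nu$ of $R$ with at most $m$ parts, a nonzero vector $e\in M^\nu$ and a constant $c'\ne0$ such that $\beta^\kappa e=c'\Delta^\kappa e$ for every partition $\kappa$ with at most $m$ parts.
\end{theorem}

By Schur--Weyl duality, $M^\nu$ occurs in $(\C^m)^{\otimes R}$, so we may regard $e$ as a vector in that space. The hook length and Weyl dimension formulas give
\[
b_\kappa:=\frac{\dim M^\kappa}{|\kappa|!\,s_\kappa(1,\dots,1)}=\frac{\prod_{i<m}i!}{\prod_{i=1}^m(\kappa_i+m-i)!}.
\]
Expand each $f_j$ in its Taylor series at $0$ and apply the Cauchy--Binet formula. We get
\[
\Theta(y):=\sum_\kappa b_\kappa\Delta^\kappa s_\kappa(y_1,\dots,y_m)=\prod_{i<m}i!\cdot\frac{\det(f_j(y_i))}{\prod_{i<i'}(y_{i'}-y_i)} .
\]
Letting all the $y_i$ tend to $z$ shows that $\Theta(z,\dots,z)=\Wr(z)$.

Let $Y=\mathrm{diag}(y_1,\dots,y_m)$, and let $g$ be a Haar-random unitary $m\times m$ matrix. By Schur's lemma, $\mathbb E\,(gYg^*)^{\otimes d}$ acts on the $\kappa$-isotypic component of $(\C^m)^{\otimes d}$ as the scalar $s_\kappa(y)/s_\kappa(1,\dots,1)$. The projection onto that component is $\frac{\dim M^\kappa}{d!}\sum_\pi\chi^\kappa(\pi)\pi$. Expanding a tensor product over subsets $X$, we obtain
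\[
\mathcal T(y):=\mathbb E\bigotimes_{a=1}^R\big(gYg^*-\zeta_aI\big)=\sum_\kappa b_\kappa s_\kappa(y)\,\beta^\kappa .
\]
Theorem~\ref{thm:kp} now gives $\mathcal T(y)e=c'\Theta(y)e$. Setting every $y_i$ equal to $z$ shows that $c'=1/c$. Each matrix $gYg^*-\zeta_aI$ is normal, with operator norm $\max_i|y_i-\zeta_a|$. Therefore
\[
|\Theta(y)|\le|c|\,\|\mathcal T(y)\|\le|c|\prod_a\max_i|y_i-\zeta_a| ,
\]
which proves the lemma.\qed

\end{document}
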